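\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLAIM}{Claim}
\newtheorem{QUE}{Question}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}

\title{Asymptotically sharp connectivity bounds for bipartitions of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for large $k$, every strongly $(3k+k^{4/5})$-connected tournament $T$ has a vertex partition $V_1,V_2$ such that $T[V_1]$, $T[V_2]$ and the bipartite subdigraph $T[V_1,V_2]$ are all strongly $k$-connected. Connectivity $3k-1$ is not enough. This improves the bound $10^9k^6\log(2k)$ of Kim, K\"uhn and Osthus and determines the threshold asymptotically.

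More generally, for fixed $t$, the connectivity which forces a partition into $t$ parts in which every part and every pair of parts is strongly $k$-connected is $(1+o(1))\binom{t+1}{2}k$. We also show that the connectivity which forces a strongly $k$-connected spanning bipartite subdigraph of a tournament is $(2+o(1))k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partitions which are highly connected inside and between the parts}
A digraph is \emph{strongly $k$-connected} if it has more than $k$ vertices and stays strongly connected after the deletion of any set of fewer than $k$ vertices. For disjoint vertex sets $U,U'$ of a tournament $T$, let $T[U,U']$ be the digraph on $U\cup U'$ formed by the arcs with one end in each set.

In 1983, Hajnal~\cite{Haj} and Thomassen~\cite{Th83} showed that a graph of sufficiently high connectivity can be split into two $k$-connected parts. K\"uhn and Osthus~\cite{KO} showed that one may also ask every vertex of the first part to have $k$ neighbours in the second. One cannot ask this of both parts. Indeed, take a clique of order $2K$ and join a new vertex to each of its $K$-subsets. This graph is $K$-connected, but in every bipartition some vertex has all its neighbours in one part.

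For tournaments, K\"uhn, Osthus and Townsend~\cite{KOT} proved that connectivity polynomial in $k$ and $t$ forces a partition into $t$ strongly $k$-connected parts. Kang and Kim~\cite{KK} lowered the bound to $O(k^4t)$, and Gir\~ao and Letzter~\cite{GL} obtained the correct order $O(kt)$. These theorems do not concern the arcs between the parts. Kim, K\"uhn and Osthus~\cite{KKO} discovered that tournaments, unlike graphs, allow control of those arcs as well: every strongly $10^9k^6\log(2k)$-connected tournament $T$ has a partition $V_1,V_2$ for which $T[V_1]$, $T[V_2]$ and $T[V_1,V_2]$ are strongly $k$-connected. To our knowledge this bound has not been improved, and the right order of magnitude was open. We determine the threshold asymptotically, for any fixed number of parts.

\begin{THM}\label{thm:main}
For every $t\ge2$ there is $k_0$ such that the following holds for all $k\ge k_0$. Every strongly $\big(\binom{t+1}{2}k+k^{4/5}\big)$-connected tournament $T$ has a vertex partition $V_1,\dots,V_t$ such that $T[V_i]$ and $T[V_i,V_j]$ are strongly $k$-connected for all distinct $i,j\in[t]$.
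\end{THM}

For $t=2$ the bound is $3k+k^{4/5}$. Applying the theorem with $\max\{k,k_0\}$ in place of $k$ gives a linear bound for every $k\ge1$. The main term cannot be lowered.

\begin{PROP}\label{prop:example}
For all $k\ge1$ and $t\ge2$, there are arbitrarily large strongly $\big(\binom{t+1}{2}k-1\big)$-connected tournaments with no partition as in Theorem~\ref{thm:main}.
\end{PROP}

We do not know whether any error term is needed.

\begin{QUE}
Does every strongly $3k$-connected tournament have a partition as in Theorem~\ref{thm:main} with $t=2$, at least when $k$ is large?
\end{QUE}

\subsection{Highly connected spanning bipartite subdigraphs}
Thomassen~\cite{Th89} conjectured that every graph of sufficiently high connectivity has a $k$-connected spanning bipartite subgraph. Delcourt and Ferber~\cite{DF} proved a version in which the connectivity may depend logarithmically on the order. The theorem of Kim, K\"uhn and Osthus contains the analogue for tournaments, again with the bound $10^9k^6\log(2k)$. Here too we find the asymptotic threshold.

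\begin{THM}\label{thm:bip}
For all sufficiently large $k$, every strongly $(2k+k^{4/5})$-connected tournament $T$ has a vertex partition $V_1,V_2$ such that $T[V_1,V_2]$ is strongly $k$-connected.
\end{THM}

In such a partition each part has at least $2k$ vertices. Since there is a strongly $(2k-1)$-connected tournament on $4k-1$ vertices (see Section~\ref{sec:example}), the constant $2$ is best possible.

Both theorems follow from Lemma~\ref{lem:main}. Its plan is that of Kang and Kim~\cite{KK}, which rests on the linkage structures of K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP}. One joins the vertices of smallest out-degree to those of smallest in-degree by disjoint paths, shares the paths among the parts, and makes all other vertices attach to them. In~\cite{KK} the attachment is secured by placing almost dominating sets at the ends of the paths and by discarding most of the paths. Each of these steps loses at least a constant factor. We keep all the paths, cut them into blocks, and share out the blocks at random.

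Choosing a path system of minimum total size and assigning its pieces randomly both appear in~\cite{GL}. We use the dual potentials of such a system to pass from one block to another. The vertex ordering in Section~\ref{sec:lemma} is in the spirit of the sparse linkage structures of Kang, Kim, Kim and Suh~\cite{KKKS}. The greedy choice of fingerprints in Section~\ref{sec:derive} follows an idea of Kleitman and Winston~\cite{KW}.

\section{Preliminaries and Tools}

\subsection{Basic terminology}
We write $[t]=\{1,\dots,t\}$, and $N^+(v)$, $d^+(v)$, $d^-(v)$ for the out-neighbourhood, out-degree and in-degree of $v$. A vertex \emph{dominates} its out-neighbours. We often use that a tournament whose out-degrees, or whose in-degrees, are all at most $d$ has at most $2d+1$ vertices.

Except in Section~\ref{sec:example}, the integer $t\ge2$ is fixed, $K$ is an integer which is sufficiently large in terms of $t$, and $T$ is a strongly $K$-connected tournament with vertex set $V$. Asymptotic notation refers to $K\to\infty$, and implied constants depend only on $t$. Put
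\[
\gamma:=K^{0.77}.
\]
All in- and out-degrees of $T$ are at least $K$, so $|V|\ge2K+1$. List the vertices by non-decreasing out-degree. The first $K$ are the \emph{starts} and form the set $\Sigma$. The last $K$ are the \emph{ends} and form the set $\Sigma'$. Reversing all arcs exchanges starts and ends.

A \emph{labelling} gives each vertex a \emph{label} $(i,j)\in[t]^2$. The vertex then has \emph{colour} $i$ and \emph{type} $\{i,j\}$, which is a singleton if $i=j$. Let $V_i$ be the set of vertices of colour $i$. For a type $F=\{i,j\}$, put $T_F:=T[V_i]$ if $i=j$, and $T_F:=T[V_i,V_j]$ otherwise. Thus $T_F$ depends only on the colours.

We work with a \emph{menu} $\cF$ of types and put $r:=|\cF|$. There are two menus:
\begin{itemize}
\item the \emph{full menu} consists of all types, so $r=\binom{t+1}2$;
\item the \emph{bipartite menu} has $t=2$ and consists of the single type $\{1,2\}$, so $r=1$.
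\end{itemize}
Let $p$ be the distribution on labels obtained by choosing a type from $\cF$ uniformly and ordering it at random. For both menus, each colour has probability $1/t$. A set $U\subseteq V$ is \emph{balanced} if, for every set $\mathcal L$ of labels, the number of vertices of $U$ with label in $\mathcal L$ differs from $p(\mathcal L)|U|$ by at most $\gamma\max\{1,|U|/K\}$. In particular,
\begin{equation}\label{eq:bal}
\text{if $U$ is balanced and $|U|\ge K$, then }\ |U\cap V_i|\ge\Big(\frac1t-\frac\gamma K\Big)|U|\ge\frac{|U|}{2t}\ \text{ for all }i\in[t].
\end{equation}

A \emph{separation} of $T_F$ is a partition $(P,S,Q)$ of $V(T_F)$ such that $P$ and $Q$ are non-empty and $T_F$ has no arc from $P$ to $Q$. If $F=\{i,j\}$, then
\begin{equation}\label{eq:closed}
N^+(v)\cap V_j\subseteq P\cup S\quad\text{for every }v\in P\cap V_i,
\end{equation}
and likewise with $i$ and $j$ exchanged. Given such a separation, a start is \emph{lost} if it has type $F$ and lies in $Q$. An end is \emph{lost} if it has type $F$ and lies in $P$.

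\subsection{Some lemmas}
We need the bounded differences inequality.

\begin{LEM}[McDiarmid~\cite{McD}]\label{lem:conc}
Let $X$ be a function of independent random variables such that changing the $b$th variable changes $X$ by at most $c_b$. Then $\Pr(|X-\mathbb EX|\ge x)\le2\exp(-2x^2/\sum_bc_b^2)$ for all $x>0$.
\end{LEM}

The next lemma supplies the paths, which we call \emph{tracks}.

\begin{LEM}\label{lem:tracks}
There are $K$ vertex-disjoint tracks from $\Sigma$ to $\Sigma'$, an integer $\Phi$, and functions $\alpha,\beta:V\to\mathbb Z$ such that the following hold.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} $\alpha(v)\le\beta(u)$ for every arc $uv$, with equality if $uv$ is an arc of a track.
\item\label{P2} $\beta(v)\ge\alpha(v)+1$ if $v$ lies on a track, and $\beta(v)\le\alpha(v)+1$ otherwise.
\item\label{P3} $\alpha=0$ on $\Sigma$, and $\beta=\Phi$ on $\Sigma'$.
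\end{enumerate}
\end{LEM}

\begin{proof}
Replace each vertex $v$ by an arc $v^-v^+$ of capacity $1$ and cost $1$. Add arcs $u^+v^-$ for all arcs $uv$ of $T$, arcs $sy^-$ for $y\in\Sigma$, and arcs $x^+s'$ for $x\in\Sigma'$, all of infinite capacity and cost $0$. By Menger's theorem there is an $s$--$s'$ flow of value $K$. An integral flow of this value and of minimum cost corresponds to $K$ disjoint paths from $\Sigma$ to $\Sigma'$.

The residual network of this flow has no cycle of negative cost (see~\cite[Chapter 12]{Sch}). So there is an integer potential $\varphi$ with $\varphi(s)=0$ whose increase along an arc is at most the cost if the arc is unsaturated, and at least the cost if the arc carries flow. Take $\alpha(v):=\varphi(v^-)$, $\beta(v):=\varphi(v^+)$ and $\Phi:=\varphi(s')$.
\end{proof}

Thus the intervals $[\alpha(v),\beta(v))$ of the vertices of any one track partition $[0,\Phi)$, in the order of the track. As $T$ is a tournament, \ref{P1} gives, for distinct $u,v$,
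\begin{equation}\label{eq:gap}
\alpha(u)>\beta(v)\ \Longrightarrow\ u\text{ dominates }v.
\end{equation}
The lemma is symmetric: for the reverse of $T$, reverse the tracks and use $\Phi-\beta$ and $\Phi-\alpha$.

The following lemma says that a set which is almost closed under taking out-neighbours contains many starts.

\begin{LEM}\label{lem:starts}
Let $\emptyset\ne A\subseteq N\subseteq V$ with $|N|=O(K)$, and suppose that every vertex of $A$ has at most $2t\gamma$ out-neighbours outside $N$. Put $z:=|N\setminus A|$ and $q:=|\Sigma\setminus N|$. Then $|A|\ge2(K-z)-O(\gamma)$, and the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $z\le0.41K$, then $q=O(\gamma)$.
\item If $0.41K\le z\le0.59K$, then $q\le2z-3K/4$.
\end{enumerate}
\end{LEM}

\begin{proof}
The average out-degree in $T$ of the vertices of $A$ is at least $K$ and at most $|A|/2+z+2t\gamma$. This gives the bound on $|A|$.

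Write $|A|=aK$, $z=\zeta K$ and $q=\kappa K$, so that $a\ge2-2\zeta-o(1)$. Let $\theta K$ be the largest out-degree of a start, so that $\theta\ge1$. At least $(a-1+\kappa)K$ vertices of $A$ are not starts, and each of them has out-degree at least $\theta K$. Summing out-degrees over $A$ gives
\begin{equation}\label{eq:sum}
a+(a-1+\kappa)(\theta-1)\le a^2/2+a\zeta+o(1).
\end{equation}
Note also that only $O(\gamma K)$ arcs go from $A$ to $V\setminus N$.

(a) Here $a\ge1.17$. If $\theta\ge a-0.001$, then \eqref{eq:sum} yields $a^2/2-1.411a+1.001\le o(1)$. This is impossible, as the left side is always greater than $0.005$. Hence every start outside $N$ has at least $K/1000$ in-neighbours in $A$, and so $q=O(\gamma)$.

(b) Suppose that $\kappa>\kappa_0:=2\zeta-3/4$, and note that $\kappa_0\ge0.07$. The starts outside $N$ have average out-degree at least $|A|+(q-1)/2-O(\gamma)$. So
\[
\theta-1\ge a-1+\kappa_0/2-o(1)\ge5/8-\zeta-o(1)>0.
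\]
Now \eqref{eq:sum} gives $a+(a-1+\kappa_0)(a-1+\kappa_0/2)\le a^2/2+a\zeta+o(1)$, that is,
\[
a^2/2-(1+\zeta-3\kappa_0/2)a+1-3\kappa_0/2+\kappa_0^2/2\le o(1).
\]
The minimum of the left side over all real $a$ is $19/128-\zeta/4>0.0009$, a contradiction.
\end{proof}

We can now state the main lemma. It bounds the size of a separator from below in terms of the number of lost vertices, and it shows that vertices are lost only when one side of the separation is small.

\begin{LEM}\label{lem:main}
Let $\cF$ be one of the two menus. Let $\cU$ be a family of at most $\exp(K^{1/4})$ subsets of $V$, each of size at most $K^4$. Let $\cM$ be a family of at most $\exp(K^{1/4})$ matchings in $T$, each of size at most $K$. Then there is a labelling, with all types in $\cF$, such that the following hold for every $F\in\cF$ and every separation $(P,S,Q)$ of $T_F$.
\begin{enumerate}[label={\rm(A\arabic*)}]
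\item\label{A1} Every set in $\cU$ is balanced. If $\cF$ is the full menu, then every $M\in\cM$ has at least $|M|/t^2-\gamma$ arcs inside each $V_i$.
\item\label{A2} Every vertex has at least $K/t-\gamma$ out-neighbours and at least $K/t-\gamma$ in-neighbours in each $V_i$.
\item\label{A3} The numbers of lost starts, of lost ends, and of vertices of type $F$ in $S$ add up to at least $K/r-5\gamma$.
\item\label{A4} Suppose that $|S|<K$. If some start is lost, then $|P|\le50t^2K$ and $d^+(v)\le K^2$ for all $v\in P$. If some end is lost, then $|Q|\le50t^2K$ and $d^-(v)\le K^2$ for all $v\in Q$.
\end{enumerate}
\end{LEM}

\subsection{An example}\label{sec:example}
Let $C_s$ be the tournament on $\mathbb Z_{2s+1}$ in which each $x$ dominates $x+1,\dots,x+s$. If fewer than $s$ vertices are deleted, then the rest form a directed cycle in their cyclic order. So $C_s$ is strongly $s$-connected. The tournament $C_{2k-1}$ is the example mentioned after Theorem~\ref{thm:bip}.

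\begin{proof}[Proof of Proposition~\ref{prop:example}]
Put $r:=\binom{t+1}2$ and take any $s\ge rk$. Let $A$ and $B$ be the vertex sets of two disjoint copies of $C_s$. Direct all arcs from $A$ to $B$, except for a matching of size $rk-1$ which is directed from $B$ to $A$. The resulting tournament $T$ is strongly $(rk-1)$-connected.

Suppose that $V_1,\dots,V_t$ is a partition as in Theorem~\ref{thm:main}. Every vertex then has an out-neighbour and an in-neighbour in each part. Applying this to one vertex of $B$ and one vertex of $A$ outside the matching, we see that each part meets both $A$ and $B$. Hence each of the $r$ digraphs $T[V_i]$ and $T[V_i,V_j]$ has at least $k$ arcs from $B$ to $A$. These digraphs are arc-disjoint, but $T$ has only $rk-1$ such arcs.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

\noindent{\bf Outline of the proof.} Suppose that we gave every track a random type $\{i,j\}$ and coloured it alternately with $i$ and $j$. Then each $T_F$ would contain about $K/r$ tracks, and \ref{A3} would follow. However, all out-neighbours of some vertex might lie on a single track, and then \ref{A2} could fail. We therefore cut the tracks into blocks and choose the types of the blocks independently. This raises two difficulties.

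\begin{itemize}
\item The digraph $T_F$ no longer contains whole tracks. By \eqref{eq:gap}, we can still move from a block to an overlapping block of the same type. So it suffices that each point of $[0,\Phi)$ is covered by about $K/r$ blocks of each type.
\item The order of $T$ is not bounded in terms of $K$, so we cannot take a union bound over all these points if we cut everywhere. We cut only at a limited set of marked vertices. {\bf Step 1} shows that such a set is enough to serve every vertex of $T$.
\end{itemize}

We define the labelling in {\bf Step 2} and verify the remaining properties in {\bf Steps 3} and {\bf 4}.

\medskip
\noindent{\bf Step 1. Choosing the sets to be balanced.}
Fix tracks and $\alpha,\beta,\Phi$ as in Lemma~\ref{lem:tracks}. Order $V$ as $u_1,u_2,\dots$ so that each $u_h$ has maximum out-degree in $T[\{u_1,\dots,u_h\}]$; this is done by choosing the last vertex first. Then $u_h$ has at least $(h-1)/2$ out-neighbours among $u_1,\dots,u_{h-1}$.

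Put $L:=3K^2$. Let $W$ consist of the vertices $u_h$ with $h\le L$ and the first $L$ vertices of every track (the whole track, if it is shorter). Then $|W|\le4K^3$.

\begin{CLAIM}\label{cl:U}
Every vertex $v=u_h\notin W$ has a set $U(v)$ of at least $K^2$ out-neighbours for which one of the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item $U(v)$ consists of the first $L-2$ vertices of a track.
\item $U(v)\subseteq\{u_1,\dots,u_{h-1}\}$ and $|U(v)|\ge(h-1)/2$, and every vertex of $U(v)$ that lies on a track belongs to $W$.
\end{enumerate}
\end{CLAIM}

\begin{proof}
If $v$ lies on a track $w_1w_2\dots$, then it comes after $w_L$, so $\alpha(v)\ge\alpha(w_L)$. If $v$ lies on no track but has an out-neighbour $w_g$ with $g>L$ on a track $w_1w_2\dots$, then \ref{P1} and \ref{P2} give
\[
\alpha(v)\ge\beta(v)-1\ge\alpha(w_g)-1\ge\alpha(w_L).
\]
Since $\alpha(w_L)>\alpha(w_{L-1})=\beta(w_{L-2})$, in both cases $v$ dominates $w_1,\dots,w_{L-2}$ by \eqref{eq:gap}, and (i) holds. In the remaining case, $N^+(v)\cap\{u_1,\dots,u_{h-1}\}$ satisfies (ii), and it has size at least $L/2$.
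\end{proof}

We add the following sets to $\cU$.
\begin{enumerate}[label={\rm(U\arabic*)}]
\item\label{U1} The set $W$, and the sets in Claim~\ref{cl:U}(i).
\item\label{U2} For each $v\in W$, the set $N^+(v)\cap W$, and a subset of $N^+(v)$ of size $\min\{d^+(v),K^2\}$.
\item\label{U3} For each $v\in W$ and $y\in\Sigma$ with $|N^+(v)\setminus N^+(y)|\ge2tK$, a subset of $N^+(v)\setminus N^+(y)$ of size $2tK$.
\end{enumerate}
We carry out the same construction for the reverse of $T$ and add those sets too. Now $|\cU|\le2\exp(K^{1/4})$. A vertex is \emph{marked} if it lies in a set of $\cU$ or is covered by a matching of $\cM$. There are at most $\exp(2K^{1/4})$ marked vertices.

\medskip
\noindent{\bf Step 2. The random labelling.}
Put $m:=\lceil K/\gamma\rceil$. For each track independently, number its marked vertices in order and choose a uniformly random residue modulo $m$. \emph{Cut} the track arc entering each marked vertex whose number has this residue. Each arc is cut with probability at most $1/m$. The resulting subpaths are called \emph{blocks}, and each vertex on no track is also a block. No block has more than $m$ marked vertices.

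For each block independently, choose $(i,j)$ according to $p$, and give its vertices the labels $(i,j),(j,i),(i,j),\dots$ in order. A block of type $F$ is then a path in $T_F$. Whatever the cuts are, the label of each vertex has distribution $p$.

\begin{CLAIM}\label{cl:bal}
With probability $1-o(1)$, property \ref{A1} holds for the enlarged family $\cU$, and all the sets $U(v)$, for $T$ and for its reverse, are balanced.
\end{CLAIM}

\begin{proof}
Condition on the cuts. Let $U$ be a set in $\cU$, or a set as in Claim~\ref{cl:U}(ii). Every vertex of $U$ on a track is marked, so $\sum_B|U\cap B|^2\le m|U|$, where the sum is over all blocks. By Lemma~\ref{lem:conc}, the probability that $U$ is not balanced is at most
\[
O(1)\cdot\exp\Big(-\frac{2\gamma^2}{mK}\max\{1,|U|/K\}\Big)\le\exp\big(-K^{0.3}\max\{1,|U|/K\}\big).
\]
The sum of these bounds over $\cU$ is $o(1)$. The sets in Claim~\ref{cl:U}(ii) contribute at most
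\[
\sum_{h>L}\exp\big(-K^{-0.7}(h-1)/2\big)=o(1),
\]
and so do their counterparts for the reverse of $T$.

Now let $\cF$ be the full menu, $M\in\cM$ and $i\in[t]$. Both ends of an arc receive colour $i$ with probability $1/t^2$ if they are in different blocks, and with probability at least $1/r\ge1/t^2$ if they are in the same block. A block affects at most as many arcs of $M$ as it has vertices covered by $M$, and the squares of these numbers sum to at most $2Km$. By Lemma~\ref{lem:conc}, the bound in \ref{A1} fails for $M$ and $i$ with probability at most $\exp(-K^{0.3})$. A union bound finishes the proof.
\end{proof}

Let $\tau\in[0,\Phi)$. Each track has exactly one vertex $w$ with $\alpha(w)\le\tau<\beta(w)$. Call the track \emph{$F$-good at $\tau$} if $w$ has type $F$, and neither the three track arcs before $w$ nor the track arc after $w$ are cut (as far as these arcs exist).

\begin{CLAIM}\label{cl:good}
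With probability $1-o(1)$, for all $\tau\in[0,\Phi)$ and $F\in\cF$, at least $K/r-5\gamma$ tracks are $F$-good at $\tau$.
\end{CLAIM}

\begin{proof}
Fix $\tau$ and $F$. The tracks are $F$-good at $\tau$ independently, each with probability at least $(1-4/m)/r$. So the expected number of good tracks is at least $K/r-4\gamma$, and the statement fails for $\tau$ and $F$ with probability at most $2\exp(-2\gamma^2/K)\le\exp(-K^{1/2})$.

Cuts occur only next to marked vertices. Hence, as $\tau$ increases, the event that a given track is $F$-good changes only when $w$ moves to or from a vertex within distance $4$ of a marked vertex along that track. There are at most $10$ such moves for each marked vertex. So a union bound over $O(\exp(2K^{1/4}))$ pairs $(\tau,F)$ suffices.
\end{proof}

Fix an outcome satisfying Claims~\ref{cl:bal} and~\ref{cl:good}. By \ref{U2} and Claim~\ref{cl:U}, every vertex has a balanced set of at least $K$ out-neighbours, and by symmetry also one of in-neighbours. So \eqref{eq:bal} gives \ref{A2}.

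\medskip
\noindent{\bf Step 3. Counting the blocks which cross a separation.}
We prove \ref{A3}. Let $\tau$ be the largest value of $\alpha$ on a track vertex in $P$, or $0$ if there is no such vertex. Consider a track which is $F$-good at $\tau$ and contains no lost start or end. Let $w$ be its vertex with $\alpha(w)\le\tau<\beta(w)$, and let $B$ be the block containing $w$. Then $B$ is a path in $T_F$.

First, $B$ has a vertex of $P\cup S$ at or before $w$. If $w$ has fewer than three predecessors on the track, then $B$ contains the start, which is not lost. Otherwise $B$ contains consecutive vertices $w_3,w_2,w_1,w$, and
\[
\beta(w_3)<\beta(w_2)=\alpha(w_1)<\alpha(w)\le\tau.
\]
In particular $\tau>0$, so some $u\in P$ has $\alpha(u)=\tau$. By \eqref{eq:gap}, $u$ dominates $w_2$ and $w_3$. Since $w_2$ and $w_3$ together carry all colours in $F$, one of these two arcs lies in $T_F$. Its head is in $P\cup S$.

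Second, $B$ has a vertex of $Q\cup S$ at or after $w$. If $w$ is an end, then it is such a vertex, as it is not lost. Otherwise the successor $w'$ of $w$ lies in $B$, and $\alpha(w')=\beta(w)>\tau$ shows that $w'\notin P$.

As $T_F$ has no arc from $P$ to $Q$, the block $B$ contains a vertex of $S$, and this vertex has type $F$. The tracks are disjoint, so \ref{A3} follows from Claim~\ref{cl:good}.

\medskip
\noindent{\bf Step 4. Separations with a lost start.}
We prove \ref{A4}. By symmetry it suffices to consider a lost start $y$. Write $F=\{i,j\}$, where $y\in V_i$ and possibly $i=j$. As $y\in Q$, it dominates all of $P\cap V_j$.

Let $X:=(P\cap V_i\cap W)\setminus\Sigma$ and $v\in X$. By \eqref{eq:closed}, every vertex of colour $j$ in $N^+(v)\setminus N^+(y)$ lies in $S$. Since $|S|<K$, it follows from \ref{U3} and \eqref{eq:bal} that $|N^+(v)\setminus N^+(y)|<2tK$. As $v$ is not a start, we have $d^+(v)\ge d^+(y)$, and so also $|N^+(y)\setminus N^+(v)|<2tK$.

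Therefore all out-degrees in $T[X\setminus N^+(y)]$ and all in-degrees in $T[X\cap N^+(y)]$ are less than $2tK$. This gives $|X|\le8tK$, and hence $|P\cap V_i\cap W|\le9tK$.

Next let $v\in P\cap V_j\cap W$. By \eqref{eq:closed}, the balanced set $N^+(v)\cap W$ has at most $9tK+|S|\le10tK$ vertices of colour $i$, so it has size at most $20t^2K$. Thus $|P\cap V_j\cap W|\le40t^2K+1$, and altogether $|P\cap W|\le50t^2K$.

Suppose that $P\not\subseteq W$, and take $v=u_h\in P\setminus W$ with $h$ minimal. By \eqref{eq:bal} and \eqref{eq:closed}, at least $K^2/(2t)$ vertices of $U(v)$ lie in $P\cup S$. By Claim~\ref{cl:U} and the minimality of $h$, they all lie in $(P\cap W)\cup S$. This set has size $O(K)$, a contradiction. So $P\subseteq W$ and $|P|\le50t^2K$.

Finally, if some $v\in P$ had $d^+(v)>K^2$, then \ref{U2}, \eqref{eq:bal} and \eqref{eq:closed} would give $|P\cup S|\ge K^2/(2t)$, which is false. This completes the proof of Lemma~\ref{lem:main}.\qed

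\section{Derivation of main results}\label{sec:derive}

By \ref{A3}, it remains to bound the number of lost starts and ends. By \ref{A4}, we only need to do so when the relevant side of the separation has size $O(K)$. We describe such a side approximately by a few of its vertices. There are few enough descriptions that Lemma~\ref{lem:main} can handle them all in advance.

Let $Y:=\{v\in V:d^+(v)\le K^2\}$, so that $|Y|\le2K^2+1$. A \emph{fingerprint} is a set $R\subseteq Y$ with $|R|\le K^{0.24}$. For a fingerprint $R$, put
\[
N(R):=\bigcup_{v\in R}N^+(v),\qquad A(R):=\{v\in N(R):|N^+(v)\setminus N(R)|\le2t\gamma\}.
\]
Let $M(R)$ be a matching of arcs from $A(R)$ to $V\setminus N(R)$ which is as large as possible subject to $|M(R)|\le K$. Let $\cM$ consist of these matchings, and let $\cU$ consist of the sets
\[
N(R),\qquad N(R)\setminus A(R'),\qquad\Sigma\setminus N(R),\qquad N^+(v)\setminus N(R)
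\]
for all fingerprints $R,R'$ and all $v\in Y$. Add to $\cU$ and $\cM$ the corresponding sets and matchings for the reverse of $T$. Both families have size $\exp(O(K^{0.24}\log K))\le\exp(K^{1/4})$, and none of these objects depends on a labelling. In both proofs below we use the labelling which Lemma~\ref{lem:main} gives for these families and the appropriate menu.

\begin{LEM}\label{lem:finger}
Let $F=\{i,j\}\in\cF$, and let $(P,S,Q)$ be a separation of $T_F$ which has a lost start and satisfies $|S|\le K/t-K^{0.78}$. Then there are fingerprints $R_i$ and $R_j$, equal if $i=j$, such that the sets $N_c:=N(R_c)$ and $A_c:=A(R_c)$ for $c\in F$ satisfy the following, also with $i$ and $j$ exchanged.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} $N_i\cap V_j\subseteq P\cup S$ and $|N_i|=O(K)$.
\item\label{F2} $A_i$ is non-empty and contains all but at most $2\gamma+1$ vertices of $P\cap V_i$.
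\item\label{F3} $S$ contains at least $|N_i\setminus A_j|/t-O(\gamma)$ vertices of $(N_i\setminus A_j)\cap V_j$.
\end{enumerate}
\end{LEM}

\begin{proof}
By \ref{A4}, we have $P\subseteq Y$ and $|P\cup S|=O(K)$. Start with $R_i=\emptyset$. While some $v\in P\cap V_i$ has more than $\gamma$ out-neighbours in $(P\cup S)\setminus N(R_i)$, add such a vertex to $R_i$. The process stops after $O(K/\gamma)$ steps, so $R_i$ is a fingerprint. Define $R_j$ in the same way. The inclusion in \ref{F1} follows from \eqref{eq:closed}. Since $N_i$ is balanced, it implies $|N_i|=O(K)$.

All out-degrees in the subtournament on $(P\cap V_i)\setminus N_i$ are at most $\gamma$, so this set has at most $2\gamma+1$ vertices. If $v\in P\cap V_i\cap N_i$, then by \eqref{eq:closed} the balanced set $N^+(v)\setminus N_i$ has at most $\gamma$ vertices of colour $j$. Its size is therefore at most $2t\gamma$, which means that $v\in A_i$. As $P\ne\emptyset$, two applications of \ref{A2} and \eqref{eq:closed} show that both $P\cap V_i$ and $P\cap V_j$ have size at least $K/t-\gamma-|S|>2\gamma+1$. This proves \ref{F2}.

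Finally, $N_i\setminus A_j$ is balanced and has size $O(K)$. Its vertices of colour $j$ lie in $P\cup S$ by \ref{F1}, and at most $2\gamma+1$ of them lie in $P$ by \ref{F2}. This proves \ref{F3}.
\end{proof}

In this situation we write $z_c:=|N_c\setminus A_c|$ and $q_c:=|\Sigma\setminus N_c|$. By \ref{F1} and \ref{F2}, Lemma~\ref{lem:starts} applies to $A_c\subseteq N_c$. If $i\ne j$, we may add the two instances of \ref{F3}. Using $|N_i\setminus A_j|=|N_i|-|A_j|+|A_j\setminus N_i|$, we obtain
\begin{equation}\label{eq:two}
z_i+z_j+|A_i\setminus N_j|+|A_j\setminus N_i|\le t|S|+O(\gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the full menu, so that $r=\binom{t+1}2$, and put $K:=rk+\lceil k^{4/5}\rceil$. For large $k$ we have $k\le K/r-K^{0.78}$. By \ref{A2}, every $V_i$ has more than $k$ vertices. So if some $T_F$ is not strongly $k$-connected, then it has a separation $(P,S,Q)$ with
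\begin{equation}\label{eq:small}
|S|<K/r-K^{0.78}.
\end{equation}
Suppose that this happens. Let $S_0$ be the set of vertices in $S$ whose type is not $F$.

\begin{CLAIM}\label{cl:lost}
At most $|S_0|/2+O(\gamma)$ starts are lost.
\end{CLAIM}

\begin{proof}
We may assume that some start is lost. Since $r\ge t$, Lemma~\ref{lem:finger} applies.

\smallskip
\emph{Case 1: $F=\{i\}$.} Omit the subscript $i$ from $N_i,A_i,z_i,R_i$, and put $B:=V\setminus N$. By \ref{F1} we have $Q\subseteq B$. A vertex of $Q$ has all its in-neighbours of colour $i$ in $Q\cup S$. So \ref{A2} and $r\ge3t/2$ give $|B|\ge|Q|\ge K/(4t)$. Summing in-degrees over $B$ gives
\[
K|B|\le|B|^2/2+z|B|+2t\gamma|A|,
\]
whence $|B|\ge2(K-z)-O(\gamma)$. By Lemma~\ref{lem:starts}, the same lower bound holds for $|A|$.

Deleting $N\setminus A$ and a vertex cover of the arcs from $A$ to $B$ leaves no path from $A$ to $B$. As $T$ is strongly $K$-connected, K\"onig's theorem gives
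\[
|M(R)|\ge\min\{K-z,|A|,|B|\}\ge K-z-O(\gamma).
\]
By \ref{A1}, at least $(K-z)/t^2-O(\gamma)$ arcs $uv$ of $M(R)$ lie inside $V_i$. For each of them, $u\in P\cup S$ by \ref{F1}. If neither $u$ nor $v$ is in $S$, then $v\in P\setminus A$, and by \ref{F2} this happens at most $2\gamma+1$ times. The other arcs give distinct vertices of $S$ outside $N\setminus A$. Together with \ref{F3}, this yields
\[
|S|\ge\frac zt+\frac{K-z}{t^2}-O(\gamma).
\]
The right side increases with $z$, and it equals $K/r-O(\gamma)$ when $z=K/(t+1)$. So \eqref{eq:small} forces $z<K/(t+1)\le K/3$. By Lemma~\ref{lem:starts}(a), only $O(\gamma)$ starts lie outside $N$. All lost starts are among them, as $Q\subseteq B$.

\smallskip
\emph{Case 2: $F=\{i,j\}$ with $i\ne j$.} By \eqref{eq:two} and \eqref{eq:small}, we have $z_i+z_j<2K/(t+1)$. So we may assume that $z_i\le K/3$, and then $q_i=O(\gamma)$ by Lemma~\ref{lem:starts}(a).

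Let $D:=\Sigma\setminus N_j$, which is a balanced set. By \ref{F1}, a lost start either has colour $j$ and lies outside $N_i$, or has label $(i,j)$ and lies in $D$. Hence at most $|D|/(2r)+O(\gamma)$ starts are lost.

The probability of having colour $j$ and a type other than $F$ is $\frac1t-\frac1{2r}=\frac t{2r}\ge\frac1r$. So $D$ contains at least $|D|/r-\gamma$ such vertices. All but $q_i$ of them lie in $N_i$, and hence in $P\cup S$. None of them lies in $A_j$, so at most $2\gamma+1$ lie in $P$. Thus $|S_0|\ge|D|/r-O(\gamma)$, and the claim follows.
\end{proof}

The same argument, applied to the reverse of $T$ and the separation $(Q,S,P)$, shows that at most $|S_0|/2+O(\gamma)$ ends are lost. Now \ref{A3} gives
\[
K/r-5\gamma\le|S\setminus S_0|+|S_0|+O(\gamma)=|S|+O(\gamma).
\]
This contradicts \eqref{eq:small}, because $\gamma=o(K^{0.78})$.
\end{proof}

For the bipartite menu every track lies in blocks of the right type. We can therefore afford to lose a quarter of the starts and a quarter of the ends.

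\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Use the bipartite menu, so that $t=2$ and $r=1$, and put $K:=2k+\lceil k^{4/5}\rceil$. If $T[V_1,V_2]$ is not strongly $k$-connected, then for large $k$ it has a separation $(P,S,Q)$ with $|S|<K/2-K^{0.78}$.

We show that at most $K/4+2\gamma$ starts are lost. We may assume that some start is lost, so Lemma~\ref{lem:finger} applies. By \ref{F1}, a lost start of colour $2$ lies in the balanced set $\Sigma\setminus N_1$, and a lost start of colour $1$ lies in the balanced set $\Sigma\setminus N_2$. So at most $(q_1+q_2)/2+2\gamma$ starts are lost, and it suffices to prove that $q_1+q_2\le K/2$.

Assume that $z_1\le z_2$. By \eqref{eq:two}, we have $z_1+z_2+|A_1\setminus N_2|\le K$. We apply Lemma~\ref{lem:starts} in three cases.
\begin{itemize}
\item If $z_1\ge0.41K$, then $z_2\le0.59K$, and $q_1+q_2\le2(z_1+z_2)-3K/2\le K/2$.
\item If $z_1<0.41K$ and $z_2\le0.59K$, then $q_1=O(\gamma)$ and $q_2\le0.43K$.
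\item If $z_2>0.59K$, then $z_1<0.41K$ and $q_1=O(\gamma)$. A start outside $N_2$ lies outside $N_1$, in $N_1\setminus A_1$, or in $A_1\setminus N_2$. Hence
\[
q_2\le q_1+z_1+|A_1\setminus N_2|\le q_1+K-z_2\le0.41K+O(\gamma).
\]
\end{itemize}
In each case $q_1+q_2\le K/2$.

By symmetry, at most $K/4+2\gamma$ ends are lost. Now \ref{A3} gives $|S|\ge K/2-9\gamma$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DF} M.~Delcourt and A.~Ferber, On a conjecture of Thomassen, \emph{Electron. J. Combin.} 22(3) (2015), P3.2.

\bibitem{GL} A.~Gir\~ao and S.~Letzter, Partitioning a tournament into sub-tournaments of high connectivity, arXiv:2210.17371.

\bibitem{Haj} P.~Hajnal, Partition of graphs with condition on the connectivity and minimum degree, \emph{Combinatorica} 3 (1983), 95--99.

\bibitem{KK} D.~Y.~Kang and J.~Kim, On $1$-factors with prescribed lengths in tournaments, \emph{J. Combin. Theory Ser. B} 141 (2020), 31--71.

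\bibitem{KKKS} D.~Y.~Kang, J.~Kim, Y.~Kim and G.~Suh, Sparse spanning $k$-connected subgraphs in tournaments, \emph{SIAM J. Discrete Math.} 31 (2017), 2206--2227.

\bibitem{KKO} J.~Kim, D.~K\"uhn and D.~Osthus, Bipartitions of highly connected tournaments, \emph{SIAM J. Discrete Math.} 30 (2016), 895--911.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without $4$-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KLOP} D.~K\"uhn, J.~Lapinskas, D.~Osthus and V.~Patel, Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments, \emph{Proc. London Math. Soc.} 109 (2014), 733--762.

\bibitem{KO} D.~K\"uhn and D.~Osthus, Partitions of graphs with high minimum degree or connectivity, \emph{J. Combin. Theory Ser. B} 88 (2003), 29--43.

\bibitem{KOT} D.~K\"uhn, D.~Osthus and T.~Townsend, Proof of a tournament partition conjecture and an application to $1$-factors with prescribed cycle lengths, \emph{Combinatorica} 36 (2016), 451--469.

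\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Th83} C.~Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, \emph{J. Graph Theory} 7 (1983), 165--167.

\bibitem{Th89} C.~Thomassen, Configurations in graphs of large minimum degree, connectivity, or chromatic number, \emph{Ann. New York Acad. Sci.} 555 (1989), 402--412.

\end{thebibliography}

\end{document}
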